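\documentclass[reqno,tbtags]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\E{\operatorname{\mathbb E}}
\newcommand\Po{\operatorname{Po}}
\newcommand\Bin{\operatorname{Bin}}
\newcommand\dtv{d_{\mathrm{TV}}}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\eps{\varepsilon}
\newcommand\ga{\alpha}
\newcommand\gl{\lambda}
\newcommand\mn{_{m,n}}
\newcommand\cE{\mathcal E}
\newcommand\one{\mathbf 1}
\newcommand\hB{\hat B}
\newcommand\dfc{D^{\mathsf{FC}}}
\newcommand\dd{\,\mathrm d}

\title[The Poisson model for linear probing]
{The range of validity of the Poisson model for linear probing hashing with buckets}
\author{Claude}
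\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Janson and Viola showed that a linear probing hash table with $m$ buckets of size $b$ and $n$ random keys converges locally to an infinite Poisson model when $b$ is fixed and the load factor tends to a limit less than 1. We determine the error of this approximation for all values of the parameters. The total variation distance between the two profiles on $k$ consecutive buckets is within absolute constant factors of $\min\{1,\eps,n\eps^2\}$, where $\eps=k/m+n/(bm-n)^2$. We also give an error bound for an arbitrary local property and an expansion to all orders. In the range $bm-n=O(\sqrt n)$, where the approximation fails, we find the limiting distance and the limit laws that replace the Poisson ones. All results are uniform in the bucket size.
\end{abstract}

\maketitle

\section{Motivation}

We study \emph{linear probing with buckets} \cite[Section 6.4]{Knuth}, which works as follows.
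\begin{itemize}
\item[]\sl
There are $m$ buckets arranged in a cycle, each with room for $b$ keys. The $n\le bm$ keys arrive one at a time, with independent and uniformly random hash addresses, and each first enters the bucket given by its address. Whenever a bucket holds $b+1$ keys, one of them, chosen by the insertion policy, is passed on to the next bucket.
\end{itemize}

Janson and Viola \cite{JV} analysed this \emph{exact model} by comparing it with the \emph{infinite Poisson model}, a table indexed by $\mathbb Z$ whose buckets receive independent Poisson numbers of keys. Let $H_i$ be the number of keys that try bucket $i$; the sequence $(H_i)$ is the \emph{profile}. Their convergence theorem \cite[Theorem 7.4]{JV} assumes that $b$ is fixed and $n/bm\to\ga<1$. It says that every property determined by a finite, possibly random, part of the profile converges in distribution to its counterpart in the Poisson model. Their limit laws for the overflow, displacements, block lengths and search costs rest on this theorem.

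The theorem has no error bound, and it does not apply when the load factor tends to 1 or the bucket size grows. Our main result, Theorem~\ref{Tmain}, removes these restrictions and gives the true order of the error. Compare the exact model with the Poisson model of load factor $\ga=n/bm$. Then, for all $b\ge1$, $1\le n<bm$ and $1\le k\le m$,
\begin{equation}\label{main}
\begin{gathered}
\dtv\bigl((H_1,\dots,H_k)\mn,\,(H_1,\dots,H_k)_\ga\bigr)
\asymp\min\{1,\eps,n\eps^2\},\\
\text{where}\quad \eps=\frac km+\frac{n}{(bm-n)^2},
\end{gathered}
\end{equation}
with absolute constants in both directions. In particular, the distance tends to 0 if and only if $k=o(m)$ and the number of empty slots is much larger than $\sqrt n$, whatever the bucket size.

Section~\ref{Sconv} gives an error bound for every property covered by the theorem of Janson and Viola, and an expansion to all orders that includes moments. Section~\ref{Sprofile} proves \eqref{main}. Section~\ref{Scrit} treats the remaining range $bm-n=O(\sqrt n)$. The last sections apply the results to the Robin Hood, last-come-first-served (LCFS) and first-come-first-served (FCFS) policies. For FCFS, the Poisson model turns out to be valid even for full tables.

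The upper bounds come from truncating the table at dyadic distances. On each truncation, the two models differ only in that the number of keys is binomial in one and Poisson in the other. The lower bound comes mainly from an exact formula for the mean overflow.

\section{Some previous work}

Linear probing, already with buckets, goes back to Peterson \cite{Peterson}. For $b=1$, the exact distributions of individual displacements were found by Janson \cite{J05} and Viola \cite{V05}, and the Poisson transform \cite{GM} translates between the exact and Poisson models. Such formulas give error terms for particular variables. The change of behaviour at $m-n\asymp\sqrt m$ is also known for $b=1$. Chassaing and Louchard \cite{CL} described it for the profile and the blocks, and Janson \cite{J01}, extending \cite{FPV}, for the total displacement. Parts (i) and (ii) of Theorem~\ref{Tcrit} extend these results to all $b$, by the same use of the empirical process.

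For general $b$, the mean search cost was studied by Blake and Konheim \cite{BK} and by Viola and Poblete \cite{VP}, and the Robin Hood displacement and the overflow by Viola \cite{V10}. The closest work is \cite{JV}, from which we take the probabilistic framework and the idea of truncation. We know of no earlier estimate of the distance in \eqref{main} that is uniform in the load factor, even for $b=1$.

The term $k/m$ in \eqref{main} is the familiar rate in finite de Finetti theorems \cite{DF}; the second term is caused by the probing. Kortchemski \cite{Kor} recently proved a sharp total variation estimate for a different comparison, between the first coordinates of a parking function and independent variables. Our tools include the Poisson--Charlier expansion \cite{Shorgin,ZH} and a known bound on the ratio of binomial to Poisson probabilities \cite{DW}. We prove the versions that we need.

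\section{Some notation}

Let $\gl:=n/m$, $\ga:=\gl/b$ and $\ell:=bm-n$. We assume $n\ge1$ and, unless otherwise stated, $\ell\ge1$. Put
\begin{equation*}
\delta:=\frac n{\ell^2},\qquad
\kappa:=\frac{\gl}{(b-\gl)^2}=m\delta,\qquad
\xi:=1+\kappa,\qquad
\eps_k:=\frac km+\delta .
\end{equation*}
Thus $\eps_1=\xi/m$. Positive constants are denoted by $c$ and $C$, and may change between occurrences. They, and the constants in $O(\cdot)$ and $\asymp$, are absolute unless a dependence is indicated.

Let $I=I(\gl):=b(\ga-1-\log\ga)$. Then
\begin{equation}\label{I}
\frac1I\le\frac{2b}{(b-\gl)^2}\le8\xi,\qquad e^{-I}\le e\gl .
\end{equation}
The first inequality is $\ga-1-\log\ga\ge(1-\ga)^2/2$. The second follows by treating $\gl\ge b/2$ and $\gl<b/2$ separately, and the third from $e^{-I}=(\ga e^{1-\ga})^b\le\ga e^{1-\ga}$.

We write $\dtv$ for the total variation distance. Barbour and Hall \cite{BH} proved
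\begin{equation}\label{BH}
\tfrac1{32}\min(p,np^2)\le\dtv\bigl(\Bin(n,p),\Po(np)\bigr)\le\min(p,np^2).
\end{equation}
Stirling's formula and $\log x\le x-1$ give, for $\mu>0$ and integers $y\ge0$,
\begin{equation}\label{loc}
\Pr(\Po(\mu)=y)\ge\frac{e^{-(y-\mu)^2/\mu}}{e\sqrt{y+1}} .
\end{equation}

\section{Finite and infinite hash tables}

A \emph{configuration} $\omega$ is a collection of keys, each with an address in $\mathbb Z$ and a mark. The mark contains the arrival time and any data used to break ties. Marks are i.i.d., continuously distributed and independent of the addresses. Let $X_i$ be the number of keys with address $i$.

Under $\Pr_t$, $0<t<b$, the $X_i$ are independent $\Po(t)$. Under $\Pr\mn$, the configuration is that of the exact model, repeated with period $m$. By \emph{both models} we mean $\Pr\mn$ and $\Pr_\gl$, and a variable $P$ is denoted by $P\mn$ and $P_\ga$ in the two cases.

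By \cite[Lemma 6.2 and Remark 6.4]{JV}, the profile and the overflow $Q_i$ from bucket $i$ satisfy, for every policy,
\begin{equation}\label{HQ}
H_i=X_i+Q_{i-1},\qquad
Q_i=(H_i-b)_+=\max_{j\le i}\sum_{r=j+1}^i(X_r-b).
\end{equation}
In the exact model only $j>i-m$ need be considered, also when $n=bm$. We write $H:=H_1$ and $Q:=Q_1$.

A \emph{block} is a maximal run of full buckets, possibly empty, together with the next bucket. Let $U$ be the number of consecutive full buckets $1,2,\dots$; this is the cost of an unsuccessful search. Let $A$ be the number of consecutive full buckets $0,-1,\dots$. By stationarity, $A$ and $U$ have the same distribution. The block containing bucket 1 has length $\hB:=A+U+1$.

Put $S_j:=X_0+X_{-1}+\dots+X_{1-j}$. By \eqref{HQ}, bucket $-j$ is not full exactly when $S_{j'}-bj'<S_j-bj$ for all $j'>j$. Hence
\begin{equation}\label{QA}
Q_0=\max_{j\ge0}(S_j-bj),\quad\text{and $A$ is the largest maximizing $j$.}
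\end{equation}

\begin{lemma}\label{Ltail}
In both models, for $x\ge0$ and $J\ge0$,
\[
\Pr(Q\ge x)\le2e^{-(1-\ga)x},\qquad \Pr(A\ge J)=\Pr(U\ge J)\le2e^{-IJ}.
\]
\end{lemma}

\begin{proof}
We have $\E_\gl e^{\theta(X_i-b)}=\exp\bigl(b(\ga e^\theta-\ga-\theta)\bigr)$. This is at most 1 for $\theta=1-\ga$, and equals $e^{-I}$ for $\theta=-\log\ga$. The maximal inequality for the corresponding exponential supermartingales gives
\[
\Pr\nolimits_\gl(\exists j: S_j-bj\ge x)\le e^{-(1-\ga)x},\qquad
\Pr\nolimits_\gl(\exists j\ge J: S_j\ge bj)\le e^{-IJ}.
\]
By \eqref{QA}, this proves the Poisson case.

In the exact model we may restrict these events to $j<m$. They are then increasing events in $m$ consecutive $X_i$. Conditioning the Poisson model on $S_m$, and using $\Pr(\Po(n)\ge n)\ge\frac12$, we see that their probabilities at most double.
\end{proof}

For a finite interval $W$, let $\Xi_W$ consist of the blocks that meet $W$, together with the addresses and marks of all keys in them. We call a function of $\Xi_W$ \emph{$W$-local}. For example, $(H_1,\dots,H_k)$ is $[1,k]$-local, and $X_1$, $Q_0$, $Q$, $U$ and $\hB$ are $\{1\}$-local.

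\begin{lemma}\label{Ltrunc}
Let $\omega'$ be obtained from $\omega$ by deleting all keys whose address is at distance more than $J$ from $W$. In both models,
\[
\Pr\bigl(\Xi_W(\omega')\ne\Xi_W(\omega)\bigr)\le4e^{-I(J+1)}.
\]
\end{lemma}

\begin{proof}
Let $W=[u,v]$. By Lemma~\ref{Ltail}, outside an event of the stated probability, each of $[u-J-1,u-1]$ and $[v,v+J]$ contains a bucket that is not full. The blocks meeting $W$ then lie within distance $J$ of $W$, so they lose no keys. The bucket preceding them is not full, and remains so when keys are deleted. Hence these blocks are unchanged.
\end{proof}

\section{The Poisson transform on an interval}

In this section, $g$ depends only on the keys with addresses in a fixed interval of $L$ buckets. Let $S$ be the number of these keys, and let $p:=L/m$. If $L\le m$, then $S$ is $\Bin(n,p)$ in the exact model and $\Po(np)$ in the Poisson model, and the conditional law of these keys given $S$ is the same in both. We write $\|g\|_2:=(\E_\gl g^2)^{1/2}$.

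\begin{lemma}[cf.\ \cite{DW}]\label{Lratio}
If $g\ge0$ and $p\le\frac12$, then $\E\mn g\le(1+2p)\E_\gl g$.
\end{lemma}

\begin{proof}
Let $h(u):=\log\frac{1-u/n}{1-p}$. This function is decreasing, and positive exactly for $u<np$. For $0\le s\le n$,
\begin{align*}
\log\frac{\Pr(\Bin(n,p)=s)}{\Pr(\Po(np)=s)}
&=np+n\log(1-p)+\sum_{i=0}^{s-1}h(i)\\
&\le np+n\log(1-p)+h(0)+\int_0^{np}h(u)\dd u=h(0).
\end{align*}
So the ratio is at most $1/(1-p)\le1+2p$.
\end{proof}

Define $\tau_j=\tau_j(n)$ by $\sum_j\tau_ju^j=(1+u)^ne^{-nu}$. Thus $\tau_0=1$, $\tau_1=0$ and $\tau_2=-n/2$. The next lemma is a form of the Poisson--Charlier expansion, proved with the estimates used in \cite{Shorgin,ZH}.

\begin{lemma}\label{Lcharlier}
If $\|g\|_2<\infty$, then $G(t):=\E_tg$ extends to an entire function, and
\begin{equation}\label{Gbound}
|G(\gl+h)|\le\|g\|_2\,e^{L|h|^2/2\gl},\qquad
\bigl|\tau_jm^{-j}G^{(j)}(\gl)\bigr|\le e\sqrt{j+1}\,p^{j/2}\|g\|_2 .
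\end{equation}
If also $p\le\frac12$, then $\E\mn g=\sum_{j\ge0}\tau_jm^{-j}G^{(j)}(\gl)$. In particular,
\begin{equation}\label{L2}
|\E\mn g-\E_\gl g|\le Cp\|g\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $G(\gl+h)=\E_\gl\bigl[g\,(1+h/\gl)^Se^{-Lh}\bigr]$, and for complex $h$,
\[
\E_\gl\bigl|(1+h/\gl)^Se^{-Lh}\bigr|^2=e^{L|h|^2/\gl}.
\]
The Cauchy--Schwarz inequality gives the extension and the first bound.

For $j\ge1$, Cauchy's estimate yields $|G^{(j)}(\gl)|\le j!\,(eL/j\gl)^{j/2}\|g\|_2$. Likewise, $|(1+u)e^{-u}|\le e^{|u|^2/2}$ yields $|\tau_j|\le(en/j)^{j/2}$. The second bound follows because $j!\le e\sqrt j\,(j/e)^j$ and $nL/(\gl m^2)=p$.

Finally, conditioning on $S$ shows that $\E\mn g=n!\,[z^n]\,e^zG(z/m)$. Expand $G$ around $\gl=n/m$, and use $n!\,[z^n]\,e^z(z-n)^j/j!=\tau_j$.
\end{proof}

\section{Distance to an infinite hash table}\label{Sconv}

Let $P$ be a property of a configuration, possibly involving further randomness. A function $N$ of the configuration, with values in $\{0,1,\dots,\infty\}$, is a \emph{radius} for $P$ if the following holds for every $J$: the event $\{N\le J\}$ is $[-J,J]$-local, and on this event the conditional law of $P$ is determined by $\Xi_{[-J,J]}$.

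The hypothesis of \cite[Theorem 7.4]{JV} provides an almost surely finite radius, namely the least $N$ such that $(H_i)_{|i|\le N}$ determines the law of $P$. The following is thus a quantitative form of that theorem, with no additional assumption.

\begin{theorem}\label{Tgen}
If $N$ is a radius for $P$, then, for all $b$, $m$ and $1\le n<bm$,
\[
\dtv(P\mn,P_\ga)\le C\Bigl(\frac{1+\E_\gl\min(N,m)}m+\frac n{(bm-n)^2}\Bigr).
\]
\end{theorem}

\begin{proof}
Fix a set $\Gamma$ and let $f(\omega):=\Pr(P\in\Gamma\mid\omega)$. It suffices to bound $\E\mn f-\E_\gl f$ from above, since $\Gamma$ may be replaced by its complement.

For $i\ge0$, let $J_i:=2^i\lceil\xi\rceil$, let $\omega_i$ be the restriction of $\omega$ to $[-2J_i,2J_i]$, and put $p_i:=(4J_i+1)/m$. If $p_0>\frac12$, then $\xi/m\ge c$ and there is nothing to prove. Otherwise let $i^*$ be the largest $i$ with $p_i\le\frac12$, so that $J_{i^*}\ge cm$.

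Let $\cE_i$ be the event that $\Xi_{[-J_i,J_i]}$ differs between $\omega_i$ and $\omega$. By Lemma~\ref{Ltrunc} and \eqref{I}, $\Pr(\cE_i)\le4e^{-2^i/8}$ in both models. Define
\[
f_i(\omega):=f(\omega_i)\one\{N(\omega_i)\le J_i\},\qquad g_i:=f_i-f_{i-1},
\]
with $f_{-1}:=0$, $J_{-1}:=-1$ and $\cE_{-1}:=\emptyset$. Outside $\cE_i$ we have $f_i=f\one\{N\le J_i\}$. Hence, outside $\cE_{i-1}\cup\cE_i$,
\[
0\le g_i\le\one\{J_{i-1}<N\le J_i\}.
\]
Apply Lemma~\ref{Lratio} to the positive part of $g_i$, and \eqref{L2} to its negative part. For $i\le i^*$ this gives
\[
\E\mn g_i-\E_\gl g_i\le2p_i\Pr\nolimits_\gl(J_{i-1}<N\le J_i)+Cp_ie^{-c2^i}.
\]
Here $p_i\le C2^i\xi/m$. Moreover, if $1\le i\le i^*$ and $N>J_{i-1}$, then $p_i\le10\min(N,m)/m$. Summing over $i$,
\[
\E\mn f_{i^*}-\E_\gl f_{i^*}\le C\bigl(\xi+\E_\gl\min(N,m)\bigr)/m .
\]

It remains to compare $f_{i^*}$ with $f$. We have $\E_\gl(f_{i^*}-f)\le\Pr_\gl(\cE_{i^*})$. Using Lemma~\ref{Lratio} again,
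\begin{align*}
\E\mn(f-f_{i^*})&\le\Pr\nolimits\mn(\cE_{i^*})+\Pr\nolimits\mn\bigl(N(\omega_{i^*})>J_{i^*}\bigr)\\
&\le\Pr\nolimits\mn(\cE_{i^*})+2\Pr\nolimits_\gl(\cE_{i^*})+2\Pr\nolimits_\gl(N>J_{i^*}).
\end{align*}
Now $\Pr(\cE_{i^*})\le C2^{-i^*}\le C\xi/m$, and $\Pr_\gl(N>J_{i^*})\le C\E_\gl\min(N,m)/m$ by Markov's inequality. Since $\xi/m=1/m+\delta$, the result follows.
\end{proof}

Theorem~\ref{Tmain} will show that neither term in this bound can be improved. We next consider unbounded functions and higher order corrections. A function of the configuration is \emph{increasing} if adding keys never decreases it.

\begin{theorem}\label{Texp}
Let $f$ be $[1,k]$-local. Suppose that $|f|\le Z$, where $Z$ is increasing and $\E Z^{5/2}\le K^{5/2}$ in both models. Then $F(t):=\E_tf$, $t\le\gl$, extends analytically to a neighbourhood of $\gl$, and for every $r\ge2$,
\begin{equation}\label{exp}
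\Bigl|\E\mn f-\sum_{j=0}^{r-1}\frac{\tau_j(n)}{m^j}F^{(j)}(\gl)\Bigr|\le C_rK\eps_k^{r/2}.
\end{equation}
In particular, $|\E\mn f-\E_\gl f|\le CK\eps_k$.
\end{theorem}

\begin{proof}
Again let $J_i:=2^i\lceil\xi\rceil$. Now let $\omega_i$ be the restriction of $\omega$ to $[1-J_i,k+J_i]$, and let $\cE_i$ be the event that $\Xi_{[1,k]}$ differs between $\omega_i$ and $\omega$. Put
\begin{equation}\label{dec}
\begin{gathered}
f_i(\omega):=f(\omega_i),\qquad f_{-1}:=0,\qquad g_i:=f_i-f_{i-1},\\
p_i:=(k+2J_i)/m\le2^{i+3}\eps_k .
\end{gathered}
\end{equation}
Since $Z$ is increasing, $|f_i|\le Z$. Also $f_i=f$ outside $\cE_i$, and $\Pr(\cE_i)\le4e^{-2^i/8}$. H\"older's inequality gives
\begin{equation}\label{holder}
\|g_i\|_2\le CKe^{-c2^i}\quad(i\ge0),\qquad
|\E\mn(f-f_i)|\le CKe^{-c2^i}\quad(i\ge-1).
\end{equation}

Let $G_i(t):=\E_tg_i$. By \eqref{Gbound} and \eqref{holder}, $\sum_iG_i$ converges uniformly in a complex neighbourhood of $\gl$. For real $t\le\gl$ the sum is $F(t)$, by dominated convergence, since $\E_tZ\le\E_\gl Z$. This gives the extension, and $F^{(j)}(\gl)=\sum_iG_i^{(j)}(\gl)$.

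Let $i^*\ge-1$ be such that $p_i\le\frac12$ exactly for $0\le i\le i^*$. Then $2^{i^*}\ge c/\eps_k$. By Lemma~\ref{Lcharlier},
\[
\Bigl|\one\{i\le i^*\}\E\mn g_i-\sum_{j<r}\tau_jm^{-j}G_i^{(j)}(\gl)\Bigr|\le C_rp_i^{r/2}\|g_i\|_2 ;
\]
for $i>i^*$ this follows from \eqref{Gbound} and $p_i>\frac12$. By \eqref{dec} and \eqref{holder}, the sum over $i$ is at most $C_rK\eps_k^{r/2}$. So is $|\E\mn(f-f_{i^*})|\le CKe^{-c/\eps_k}$.
\end{proof}

\begin{corollary}\label{Cweight}
Let $(P,\sigma)$ be one of $\bigl(Q,(1-\ga)^{-1}\bigr)$, $(U,\xi)$ and $(\hB,\xi)$. Then
\[
\sum_{x\ge0}e^{cx/\sigma}\bigl|\Pr(P\mn=x)-\Pr(P_\ga=x)\bigr|\le C\min(1,\eps_1).
\]
Consequently, $|\E P\mn^r-\E P_\ga^r|\le C_r\sigma^r\min(1,\eps_1)$ for every $r\ge1$.
\end{corollary}

\begin{proof}
Each $P$ is increasing and $\{1\}$-local. By Lemma~\ref{Ltail} and \eqref{I}, $Z:=e^{cP/\sigma}$ satisfies $\E Z^{5/2}\le C$ in both models if $c$ is small. This bounds the sum by $C$. For the bound $C\eps_1$, apply Theorem~\ref{Texp} to $f=s(P)Z$, where $s(x)$ is the sign of the difference of the two probabilities.
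\end{proof}

\section{The profile and overflow}\label{Sprofile}

\begin{theorem}\label{Tmain}
There are absolute constants $c,C>0$ such that, for all $b\ge1$, $1\le n<bm$ and $1\le k\le m$,
\begin{multline*}
c\min\{1,\eps_k,n\eps_k^2\}
\le\dtv\bigl((H_1,\dots,H_k)\mn,\,(H_1,\dots,H_k)_\ga\bigr)\\
\le\dtv\bigl((\Xi_{[1,k]})\mn,\,(\Xi_{[1,k]})_\ga\bigr)
\le C\min\{1,\eps_k,n\eps_k^2\}.
\end{multline*}
\end{theorem}

We first prove the lower bound for heavily loaded tables, where the overflow from a single bucket already shows the difference.

\begin{lemma}\label{Llower}
Let $\kappa_0>0$. If $\kappa\ge\kappa_0$, then $\dtv(Q\mn,Q_\ga)\ge c\min(1,\eps_1)$, where $c>0$ depends only on $\kappa_0$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $\kappa_0$. Since $\kappa\le\ga/(1-\ga)^2$, we have $\gl\ge\ga\ge c$. Only finitely many $(b,m,n)$ have $n\le3$ and $\kappa\ge\kappa_0$, and for these the distance is positive because $Q_\ga$ is unbounded. So assume $n\ge4$.

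For exchangeable increments, the formula of Kac and Spitzer \cite{Spitzer} states that
\begin{equation}\label{kac}
\E\max_{0\le j\le M}(S_j-bj)=\sum_{j=1}^M\frac1j\E(S_j-bj)_+ .
\end{equation}
(For the exact model, with $M=m$, this is \cite[Corollary 8.2]{JV}.) Hence
\[
\E Q_\ga-\E Q\mn=\sum_{j\ge1}\frac{\gamma_j}j,\qquad
\gamma_j:=\E_\gl(S_j-bj)_+-\one\{j\le m\}\E\mn(S_j-bj)_+ .
\]

Let $j\le m$ and $p:=j/m$. We replace the $n$ Bernoulli summands of $\Bin(n,p)$ by $\Po(p)$ variables, one at a time. For an integer $y$, the difference $\E(\Po(p)-y)_+-\E(\Bin(1,p)-y)_+$ is nonnegative, and for $y=1$ it equals $e^{-p}-1+p\ge p^2/3$. Therefore
\begin{equation}\label{lind}
\gamma_j\ge\frac{p^2}3\sum_{i=0}^{n-1}\Pr(B_i+\Pi_i=bj-1),
\end{equation}
where $B_i\sim\Bin(i,p)$ and $\Pi_i\sim\Po((n-1-i)p)$ are independent. In particular, all $\gamma_j$ are nonnegative.

Now let $j\le\lceil\kappa\rceil$ and $\mu:=\gl j$. Then $\mu\ge c$ and $0<bj-\mu=\sqrt{\mu j/\kappa}\le C\sqrt\mu$. We claim that
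\begin{equation}\label{gamma}
\gamma_j\ge c\sqrt{\gl j}\,\min(1,j/m).
\end{equation}
If $j>m$, this follows by summing \eqref{loc} over $bj<y\le bj+\lceil\sqrt\mu\rceil$ with weights $y-bj$.

If $j\le m$, consider $i\le n/4$ in \eqref{lind}. Then $\mu/2\le\E\Pi_i\le\mu$ and $\E B_i\le\mu/4$. By the inequalities of Markov and Chebyshev, with probability at least $\frac12$ we have both $B_i\le bj-1$ and $|B_i-ip|\le\sqrt\mu$. On this event $y:=bj-1-B_i$ is nonnegative, and
\[
|y-\E\Pi_i|=|(bj-\mu)-(1-p)-(B_i-ip)|\le C\sqrt\mu .
\]
By \eqref{loc}, each of these terms in \eqref{lind} is at least $c/\sqrt\mu$. Thus $\gamma_j\ge cnp^2/\sqrt\mu=cp\sqrt\mu$, which proves \eqref{gamma}.

Put $\eta:=\min(1,\eps_1)$. Sum \eqref{gamma}, divided by $j$, over $\lceil\kappa\rceil/2\le j\le\lceil\kappa\rceil$. Since $\lceil\kappa\rceil\ge\xi/2$ and $\sqrt{\gl\kappa}=\ga/(1-\ga)$, we obtain
\[
(1-\ga)(\E Q_\ga-\E Q\mn)\ge c\eta .
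\]
Let $d_x:=|\Pr(Q\mn=x)-\Pr(Q_\ga=x)|$. By the Cauchy--Schwarz inequality and Corollary~\ref{Cweight},
\[
c\eta^2\le\Bigl(\sum_x(1-\ga)x\,d_x\Bigr)^2
\le\sum_xd_x\cdot\sum_x(1-\ga)^2x^2d_x\le C\eta\,\dtv(Q\mn,Q_\ga).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
Write $\varphi(x):=\min\{1,x,nx^2\}$. This function is nondecreasing, and $\varphi(ux)\le u^2\varphi(x)$ for $u\ge1$.

\emph{Upper bound.}
Let $f$ be $[1,k]$-local with $0\le f\le1$, and use the decomposition \eqref{dec}. If $p_0>\frac12$, then $\eps_k\ge c$ and the bound is trivial. Otherwise \eqref{BH} gives
\[
|\E\mn g_0-\E_\gl g_0|\le\varphi(p_0)\le C\varphi(\eps_k).
\]
Since $J_i\ge2$, Lemma~\ref{Ltrunc} and \eqref{I} give, in both models,
\[
\Pr(\cE_i)\le4e^{-2I}e^{-IJ_i/2}\le C\min(1,\gl^2)e^{-2^i/16}.
\]
Hence $\|g_i\|_2\le C\min(1,\gl)e^{-c2^i}$ for $i\ge1$. By \eqref{L2}, the terms $1\le i\le i^*$ contribute at most $C\min(1,\gl)\eps_k$ to $|\E\mn f-\E_\gl f|$. So does $f-f_{i^*}$, because $2^{i^*}\ge c/\eps_k$. Finally, $\gl\le n\eps_k$.

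\emph{Lower bound.}
By \eqref{HQ}, $(H_1,\dots,H_k)$ determines $X_2+\dots+X_k$. So by \eqref{BH} the distance is at least $\varphi((k-1)/m)/32$. Since $\eps_k=(k-1)/m+\eps_1$, it remains to prove
\begin{equation}\label{k1}
\dtv(H\mn,H_\ga)\ge c\,\varphi(\eps_1).
\end{equation}
We choose absolute constants $\gl_0\le\frac14$ and $\kappa_0\le1$, in this order, in the first two of the following three cases.

\emph{Case 1: $\gl\le\gl_0$.}
Here $\xi\le2$, so $\varphi(\eps_1)\le4\gl/m$. Also $m\ge1/\gl$. The function $g:=\one\{X_1\ge2\}$ has $\|g\|_2\le\gl$ and $G''(t)=(1-t)e^{-t}$. By Lemma~\ref{Lcharlier},
\[
\Pr\nolimits_\gl(X_1\ge2)-\Pr\nolimits\mn(X_1\ge2)
=\frac\gl{2m}(1-\gl)e^{-\gl}+O(\gl m^{-3/2})
=\frac\gl{2m}\bigl(1+O(\gl^{1/2})\bigr).
\]
The function $f:=\one\{H_1\ge2\}-\one\{X_1\ge2\}$ is bounded by the increasing function $Z:=\one\{Q_0\ge1,\,H_1\ge2\}$. If $Z=1$, then by \eqref{QA}, for some $j\ge1$ (with $j<m$ in the exact model), at least $j+2$ keys have addresses in $[1-j,1]$. In both models, therefore,
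\[
\Pr(Z=1)\le\sum_{j\ge1}\frac{(\gl(j+1))^{j+2}}{(j+2)!}\le\sum_{j\ge1}(e\gl)^{j+2}\le C\gl^3 .
\]
Theorem~\ref{Texp} gives $|\E\mn f-\E_\gl f|\le C\gl^{6/5}/m$. Hence $\Pr_\gl(H\ge2)-\Pr\mn(H\ge2)\ge\gl/4m$ if $\gl_0$ is small enough.

\emph{Case 2: $\gl>\gl_0$ and $\kappa\le\kappa_0$.}
Here $\eps_1\le2/m$. By \eqref{BH}, there is a set $\Gamma$ such that $\Pr(X_1\in\Gamma)$ differs between the two models by at least $\gl_0/32m$. Apply Theorem~\ref{Texp} to $f:=\one\{H_1\in\Gamma\}-\one\{X_1\in\Gamma\}$, with $Z:=\one\{A\ge1\}$. By Lemma~\ref{Ltail}, $|\E\mn f-\E_\gl f|\le Ce^{-2I/5}/m$. By \eqref{I},
\[
1/I\le2\kappa+2\sqrt{\kappa/\gl}\le2\kappa_0+2\sqrt{\kappa_0/\gl_0}.
\]
So $\Pr(H\in\Gamma)$ differs between the models by at least $\gl_0/64m$ if $\kappa_0$ is small enough.

\emph{Case 3: $\kappa>\kappa_0$.}
Since $Q=(H-b)_+$, \eqref{k1} follows from Lemma~\ref{Llower}.
\end{proof}

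\begin{remark}
Take $f=Q$ and $r=3$ in Theorem~\ref{Texp}, and differentiate \eqref{kac} twice. This gives, for all values of the parameters,
\[
\E Q\mn=\E Q_\ga-\frac\gl{2m}\sum_{j\ge1}j\Pr\bigl(\Po(\gl j)=bj-1\bigr)+O\Bigl(\frac{\eps_1^{3/2}}{1-\ga}\Bigr).
\]
For $b=1$ the sum is $(1-\ga)^{-3}$. Dividing by $\gl$, we recover the classical correction $-1/(2(1-\ga)^3m)$ to the mean search cost.
\end{remark}

\section{The critical range}\label{Scrit}

We now let $m\to\infty$, with $b$ and $n\le bm$ depending arbitrarily on $m$, and assume that
\begin{equation}\label{crit}
\ell/\sqrt n\to a\in[0,\infty).
\end{equation}
Then $n\to\infty$ and $\ga\to1$. Let $\mathbf b$ be a Brownian bridge, extended with period 1, and define
\[
w(t):=\mathbf b(t)-at,\qquad Y_a(t):=\max_{t-1\le s\le t}\bigl(w(t)-w(s)\bigr).
\]
The variable $Y_a:=Y_a(0)$ is distributed as $\max_{[0,1]}w$. By the standard formula for a bridge crossing a line, $\Pr(Y_a>x)=e^{-2x(x+a)}$ for $x\ge0$. We refer to \cite{SW} for this and for the facts on empirical processes used below.

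\begin{theorem}\label{Tcrit}
Assume \eqref{crit}, with $\ell\ge1$ in \textup{(ii)} and \textup{(iii)}.
\begin{enumerate}
\item[(i)] In the exact model, $n^{-1/2}Q_{\lfloor mt\rfloor}\dto Y_a(t)$ in $D[0,1]$. In particular, $Q\mn/\sqrt n\dto Y_a$, and the total displacement divided by $m\sqrt n$ converges in distribution to $\int_0^1Y_a(t)\dd t$. In both cases all moments converge.
\item[(ii)] $(U\mn,\hB\mn)/m\dto(VM_a,M_a)$. Here $M_a:=\mathcal N^2/(\mathcal N^2+a^2)$, where $\mathcal N$ is standard normal, and $V$ is uniform on $[0,1]$ and independent of $\mathcal N$.
\item[(iii)] If $1\le k=o(m)$, then
\[
\dtv\bigl((H_1,\dots,H_k)\mn,\,(H_1,\dots,H_k)_\ga\bigr)\to
\Delta(a):=\sup_{x\ge0}e^{-2ax}\bigl(1-e^{-2x^2}\bigr).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i): Take the addresses to be $\lceil mV_1\rceil,\dots,\lceil mV_n\rceil$, with $V_i$ independent and uniform on $[0,1]$. Let $\mathbf b_n$ be their empirical process, extended periodically, and put $w_n(t):=\mathbf b_n(t)-t\ell/\sqrt n$. By \eqref{HQ},
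\[
n^{-1/2}Q_i=\max_{i-m<j\le i}\bigl(w_n(i/m)-w_n(j/m)\bigr).
\]
By the theorems of Donsker and Skorohod, we may assume that $w_n\to w$ locally uniformly. This gives the convergence of the process. The total displacement equals $\sum_{i=1}^mQ_i$. Finally, $n^{-1/2}\max_iQ_i\le2\sup|\mathbf b_n|$, and the Dvoretzky--Kiefer--Wolfowitz inequality bounds all moments of this.

(ii): We have $n^{-1/2}(S_j-bj)=w_n(0)-w_n(-j/m)$. The limit $-w(-s)$, $0\le s\le1$, is distributed as $w$, and almost surely has a unique maximizer $T_a\in(0,1)$. By \eqref{QA}, $A/m\dto T_a$, and hence $U/m\dto T_a$.

By stationarity, given $\hB$, the variable $U$ is uniform on $\{0,\dots,\hB-1\}$. Thus $\E(\hB/m)^r\to(r+1)\E T_a^r$ for every $r$. As $\hB/m\le1$, it converges in distribution to a limit that depends only on $a$, and not on $b$. For $b=1$, the length of the block containing a given bucket, divided by $m$, has the limit $M_a$ by \cite[Theorem 1.1 and Section 2]{CL}.

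(iii): In the Poisson model, $n^{-1/2}(S_{\lfloor mt\rfloor}-b\lfloor mt\rfloor)$ converges in distribution to Brownian motion with drift $-a$. If $a>0$, then $A/m$ is tight by Lemma~\ref{Ltail}, because $mI\ge\ell^2/2bm\to a^2/2$. As in Kingman's theorem \cite{Kingman}, it follows that
\begin{equation}\label{king}
Q_\ga/\sqrt n\dto Y_a',\qquad \Pr(Y'_a>x)=e^{-2ax},
\end{equation}
where $Y'_0=\infty$. Comparing tails, and using $Q=(H_1-b)_+$, we see that the lower limit of the distance is at least $\Delta(a)$. This settles the case $a=0$, since $\Delta(0)=1$.

Let $a>0$. The ratio of the densities of $Y_a$ and $Y'_a$ is $(1+2x/a)e^{-2x^2}$. It is log-concave and equals 1 at $x=0$, so the set where it exceeds 1 is an interval with left endpoint 0. Hence $\dtv(Y_a,Y_a')=\Delta(a)$. We claim that
\begin{equation}\label{tvconv}
\dtv\bigl(Q\mn,\lfloor\sqrt n\,Y_a\rfloor\bigr)\to0,\qquad
\dtv\bigl(Q_\ga,\lfloor\sqrt n\,Y'_a\rfloor\bigr)\to0 .
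\end{equation}

Fix a small $\eta>0$ and let $j_0:=\lfloor\eta m\rfloor$. Let $\tilde Q$ be the maximum in \eqref{QA} restricted to $j_0\le j\le m-j_0$ in the exact model, and to $j\ge j_0$ in the Poisson model. The limiting maximizers are almost surely interior points, so $\limsup\Pr(\tilde Q\ne Q_0)\to0$ as $\eta\to0$.

The variable $\tilde Q-S_{j_0}$ is a function of the increments of $S$ within the restricted range. Condition on these. In the Poisson model, $S_{j_0}$ is then Poisson with mean asymptotic to $\eta n$. In the exact model it is $\Bin(n',\frac12)$, where $n'\ge\eta n$ with probability $1-o(1)$. In both cases $\dtv(\tilde Q,\tilde Q+i)\le C|i|/\sqrt{\eta n}+o(1)$, uniformly in $i$. Consequently, in both models,
\[
\lim_{\rho\to0}\limsup_{m\to\infty}\max_{|i|\le\rho\sqrt n}\dtv(Q,Q+i)=0 .
\]
The same holds for $\lfloor\sqrt n\,Y_a\rfloor$ and $\lfloor\sqrt n\,Y'_a\rfloor$, since $Y_a$ and $Y'_a$ have densities. Partition $\mathbb Z$ into intervals of length $\lceil\rho\sqrt n\rceil$, and average each of the four distributions over each interval. For small $\rho$ this changes them little in total variation. For fixed $\rho$, the distance between corresponding averaged distributions tends to 0, by (i) and \eqref{king}. This proves \eqref{tvconv}.

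Finally, in the exact model, let $Q^*:=\max_{0\le j<m-k}(S_j-bj)$. Then $Q^*=Q_0$ with probability $1-o(1)$, since $T_a<1$. Given $X_1,\dots,X_k$, with sum $s$, the variable $Q^*$ is distributed as the overflow of a table with $m-k$ buckets and $n-s$ keys. Since $k=o(m)$, both $s/n$ and $(bk-s)/\sqrt n$ tend to 0 in probability, so this table also satisfies \eqref{crit} in probability. By \eqref{tvconv}, the conditional law of $Q^*$ is at a distance from the law of $\lfloor\sqrt n\,Y_a\rfloor$ that tends to 0 in probability.

By \eqref{BH}, $(X_1,\dots,X_k)$ is within $k/m$ of its Poisson counterpart, and the latter is independent of $Q_0$. Hence the distance between the two laws of $(Q_0,X_1,\dots,X_k)$ is at most $\dtv(Y_a,Y_a')+o(1)$. This vector determines $(H_1,\dots,H_k)$.
\end{proof}

A single correction factor therefore makes the Poisson model valid for the overflow at every load.

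\begin{corollary}
As $m\to\infty$, uniformly in $b\ge1$, $1\le n<bm$ and $x\ge0$,
\[
\Pr(Q\mn>x)=e^{-2x^2/n}\Pr(Q_\ga>x)+o(1).
\]
\end{corollary}

\begin{proof}
By passing to subsequences, we may assume that $\ell/\sqrt n\to a\in[0,\infty]$. If $a<\infty$, use Theorem~\ref{Tcrit}(i) and \eqref{king}. If $a=\infty$, then $\delta\to0$ and $\dtv(Q\mn,Q_\ga)\to0$ by Theorem~\ref{Tmain}. Moreover, by Lemma~\ref{Ltail} and \eqref{I},
\[
\bigl(1-e^{-2x^2/n}\bigr)\Pr(Q_\ga>x)\le C\min\Bigl\{\frac1{n(1-\ga)^2},\frac nm\Bigr\}.
\]
This is $O(\delta)$ if $\ga\ge\frac12$, and $O(m^{-1/2})$ otherwise.
\end{proof}

\section{Robin Hood and LCFS displacement}

Let $D\mn$ be the displacement of a uniformly random key. In the Poisson model, let $D_\ga$ be the displacement of an extra key with address 1 and an independent mark. We consider policies whose choice depends only on the marks and earlier moves of the $b+1$ competing keys.

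The Robin Hood policy passes on a key that is closest to its address. By LCFS we mean that the key which has been longest in the bucket is passed on. For $b=1$ this is the usual LCFS rule, which is known to behave like Robin Hood at high loads \cite{PVM,J05}.

\begin{theorem}
\leavevmode
\begin{enumerate}
\item[(i)] For every such policy and $1\le n<bm$, $\dtv(D_{m,n+1},D_\ga)\le C(1/m+\delta)$.
\item[(ii)] Assume \eqref{crit} and $b=o(m)$. For both Robin Hood and LCFS,
\[
\sqrt{b/m}\,D\mn\dto Y_a .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i): By symmetry, $D_{m,n+1}$ is distributed as the displacement of an extra key with address 1 in a table with $n$ keys. The block containing bucket 1 has an empty slot, so the extra key causes no overflow from it. Its displacement is thus determined by its mark and $\Xi_{\{1\}}$. Apply Theorem~\ref{Tgen} with $N=1$.

(ii): Let $x$ be a random key, with address 1 by symmetry. Let $Q'$ and $Q''$ be the overflow from bucket 0 when $x$ arrives and at the end. By \eqref{HQ}, keys with address 1 do not affect $Q_0$. Hence $Q''$ is distributed as $Q_{m,n-1}$, and $Q'$ as $Q_{m,i}$ with $i$ uniform on $\{0,\dots,n-1\}$. Lemma~\ref{Ltail} gives $\E Q_{m,i}\le2bm/(bm-i)$, so $\E Q'=O(\log n)$.

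For both policies, the displacement $D$ of $x$ satisfies
\begin{equation}\label{Dlow}
bD\ge Q''-Q'-b .
\end{equation}
For Robin Hood, $D\ge\lfloor Q''/b\rfloor$ by \cite[Section 9]{JV}. For LCFS, order the keys in each bucket from newest to oldest, and number the slots consecutively from bucket 1. Every key that enters bucket 1 after $x$ advances $x$ by one slot, because the buckets that $x$ has left are full. So $D\ge\lfloor(Q''-Q')/b\rfloor$.

The sum of all displacements is the sum of all overflows, so $\E(bD)=\E Q\mn/\ga$. By Theorem~\ref{Tcrit}(i), this and $\E Q''$ both equal $(\E Y_a+o(1))\sqrt n$. Also $b=o(\sqrt n)$. Thus $bD-Q''+Q'+b$, which is nonnegative by \eqref{Dlow}, has mean $o(\sqrt n)$. It follows that $\E|bD-Q''|=o(\sqrt n)$, and hence $bD/\sqrt n\dto Y_a$. Finally, $b/\sqrt n\sim\sqrt{b/m}$.
\end{proof}

\section{FCFS displacement}

Under FCFS the incoming key is passed on, so the displacement of the $(i+1)$st key is distributed as $U_{m,i}$. Write $U^{(t)}$ for $U$ under $\Pr_t$. As in \cite[Section 12]{JV}, let $\dfc_\ga$ be distributed as $U^{(t)}$ with $t$ uniform on $(0,\gl)$. This makes sense also for $\ga=1$.

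Few keys are inserted in the critical range. As a result, the convergence in distribution in \cite[Theorem 12.7]{JV} extends to all loads, full tables included.

\begin{theorem}
For all $b\ge1$ and $1\le n\le bm$,
\[
\dtv\bigl(\dfc\mn,\dfc_\ga\bigr)\le\frac C{bm-n+\sqrt n}.
\]
If $bm-n\le\sqrt n$, then the distance is also at least $c/\sqrt n$.
\end{theorem}

\begin{proof}
Let $\psi$ be the probability generating function, under $\Pr_t$, of the first $j\ge1$ with $S_j<bj$. By \cite[Theorem 11.2 and its proof]{JV}, the probability generating function of $U^{(t)}$ is proportional to $(1-\psi(q))/(1-q)$. Sparre Andersen's formula \cite[Section XII.7]{Feller} says that $1-\psi(q)=\exp\bigl(-\sum_jq^j\Pr_t(S_j<bj)/j\bigr)$. Hence
\begin{equation}\label{CP}
\E q^{U^{(t)}}=\exp\sum_{j\ge1}\frac{q^j-1}j\pi_j(t),\qquad \pi_j(t):=\Pr(\Po(tj)\ge bj).
\end{equation}
So $U^{(t)}$ is compound Poisson, and for $t<t'$,
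\[
\dtv\bigl(U^{(t)},U^{(t')}\bigr)\le\sum_j\frac{\pi_j(t')-\pi_j(t)}j
=\int_t^{t'}\sum_j\Pr(\Po(uj)=bj-1)\dd u .
\]
By Stirling's formula, the integrand is at most
\[
\frac bu\sum_{j\ge1}\frac{e^{-jI(u)}}{\sqrt{2\pi bj}}\le\frac C{b-u}.
\]
For the last inequality, if $u\ge b/2$, use $\sum_je^{-jI}/\sqrt j\le\sqrt{\pi/I}$ and \eqref{I}. If $u<b/2$, then $e^{-I(u)}=\rho^b$ with $\rho=(u/b)e^{1-u/b}\le\sqrt e/2<1$, and the left side is at most $C\rho^{b-1}\le C/b$.

Let $0\le i<n$ and $\ell_i:=bm-i$. We claim that
\begin{equation}\label{Ui}
\dtv\bigl(U_{m,i},U^{(t)}\bigr)\le Cbm/\ell_i^2\qquad\text{for } i/m<t<(i+1)/m .
\end{equation}
This is trivial if $\ell_i=1$. Otherwise, replacing $t$ by $i/m$ costs at most $C/\ell_i$ by the preceding estimate. If $i=0$, both variables then vanish. If $i\ge1$, apply Theorem~\ref{Texp} to the table with $i$ keys, with $f=\one\{U\in\Gamma\}$ for a set $\Gamma\not\ni0$ and $Z=\one\{U\ge1\}$. With $\bar\kappa:=b/(b-i/m)^2$, Lemma~\ref{Ltail} and \eqref{I} give the bound
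\[
Ce^{-1/(5\bar\kappa)}(1+\bar\kappa)/m\le C\bar\kappa/m=Cbm/\ell_i^2 .
\]
This proves \eqref{Ui}. Averaging over $i$ and $t$,
\[
\dtv\bigl(\dfc\mn,\dfc_\ga\bigr)\le\frac Cn\sum_{y=\ell+1}^{bm}\min\Bigl(1,\frac{bm}{y^2}\Bigr).
\]
If $\ell\ge\sqrt n$, this is at most $(Cbm/n)(1/\ell-1/bm)=C/\ell$. If $\ell<\sqrt n$, then $bm\le2n$, and it is at most $C/\sqrt n$.

For the lower bound, let $\ell\le\sqrt n$. We may assume $n\ge9$, since only finitely many cases remain and $\dfc_\ga$ is unbounded. The $t$ with $\sqrt n\le(b-t)m\le\frac32\sqrt n$ form a fraction $1/(2\sqrt n)$ of $(0,\gl)$. For such $t$ and $m\le j\le2m$, we have $tj\ge n/2$ and $bj-tj\le3\sqrt n$, so $\pi_j(t)\ge c$ by \eqref{loc}. By \eqref{CP},
\[
\Pr\bigl(U^{(t)}\ge m\bigr)\ge1-\exp\Bigl(-\sum_{j=m}^{2m}\pi_j(t)/j\Bigr)\ge c .
\]
Thus $\Pr(\dfc_\ga\ge m)\ge c/\sqrt n$, whereas $\dfc\mn<m$ always.
\end{proof}

\section{A look at the experimental results}

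Janson and Viola \cite[Section 13]{JV} compared the Poisson predictions for the mean search cost with the experiments of Peterson \cite{Peterson}, and observed a growing disagreement near full load. As an illustration, here are their figures for $b=5$ and $m=500$, with $\delta$ added.
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
$\ga$ & 0.80 & 0.90 & 0.95 & 0.97 & 0.99\\
\hline
$\delta=n/(bm-n)^2$ & 0.008 & 0.036 & 0.152 & 0.431 & 3.96\\
Experiment & 1.280 & 1.762 & 2.467 & 3.154 & 4.950\\
Poisson model & 1.289 & 1.777 & 2.771 & 4.102 & 10.766\\
\hline
\end{tabular}
\end{center}
The disagreement appears when $\delta$ ceases to be small, and its sign is the one given by $\gamma_j\ge0$ in the proof of Lemma~\ref{Llower}. The last column lies in the critical range of Section~\ref{Scrit}.

\end{document}
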